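\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{remarks}[Theorem]{Remarks}

\newcommand\bB{{\mathbb B}}
\newcommand\bF{{\mathbb F}}
\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\bK{{\mathbb K}}
\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bU{{\mathbb U}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cE{{\mathcal E}}
\newcommand\Ex{{\mathbf E}}
\newcommand\dd{\,\mathrm{d}}
\newcommand\tpi{\widetilde{\pi}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Aut}{Aut}
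\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rk}{rk}

\title{Prescribed and Unbreakable Graphing Symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22F50; 20B27; 37A15; 22A25; 46L40; 05C63}

\begin{document}

\begin{abstract}
We prove that the automorphism groups of graphings are exactly the centralizers of ergodic probability-preserving actions of countable groups. Every locally compact second-countable group and every closed subgroup of $S_\infty$ occurs for a hyperfinite graphing, and also as the essential centralizer of a single ergodic transformation. The main result is that the full analogue of Frucht's theorem is nevertheless false: some closed group of measure-preserving transformations is not isomorphic, even abstractly, to the automorphism group of any graphing. The cause is a rigidity phenomenon. We construct a Polish abelian group $\bB$ with a proper closed subgroup $\bK$ such that every continuous action of $\bK$ on a standard probability space, or on a von Neumann algebra with separable predual, extends uniquely to $\bB$. The extension is obtained by decoding a locally testable code.
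\end{abstract}

\maketitle

\section{Introduction}

Graphings do for sequences of bounded-degree graphs what graphons do for dense ones: they serve as limit objects \cite{hls,lvs-bk}.

\begin{Definition}\label{def:phing}
A {\it graphing} $\Gamma=(V,E,\mu)$ is a loopless Borel graph of bounded degree on a standard probability space whose {\it edge measure}
\[
\eta:=\int_V\sum_{y\in N(x)}\delta_{(x,y)}\dd\mu(x),\qquad N(x):=\{\text{neighbors of }x\},
\]
is symmetric. Its {\it automorphism group} $\Aut(\Gamma)$ consists of the measure-preserving automorphisms $\varphi$ of $(V,\mu)$, taken mod 0, for which $\varphi\times\varphi$ preserves $\eta$. It is a Polish group in the weak topology. Topological groups isomorphic to some $\Aut(\Gamma)$ are {\it graphing groups}.
\end{Definition}

Lov\'asz raised the matter of graphing automorphisms in \cite[Section~5]{lvs-grphng}, and the above definition of $\Aut(\Gamma)$ is Chirvasitu's \cite[Definition~5.2]{ch1}. Our concern is which groups arise. In neighboring settings the evident necessary condition is also sufficient:
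\begin{itemize}
\item Finite graphs realize all finite groups (Frucht \cite{frucht}), and graphs realize all groups \cite{sab}.
\item Complete separable metric spaces realize all Polish groups \cite{gk}.
\item Borel graphs realize all standard Borel groups \cite{bk}.
\item Automorphism groups of graphons are compact and metrizable \cite[Theorem~10]{ls}, and all such groups occur \cite{ch1}.
\end{itemize}
For graphings, \cite{ch2} realizes the centralizers and the reversing symmetry groups of single ergodic transformations. The evident necessary condition is that the group embed as a closed subgroup of the unitary group $\bU(\ell^2)$. By the Gaussian construction \cite[Appendix~E]{kech-erg}, this is the same as embedding as a closed subgroup of $\Aut([0,1])$, the automorphism group of the edgeless graphing.

We first identify the class. Following Vaes \cite[Definition~B]{vaes}, a {\it centralizer group} is a Polish group isomorphic to the centralizer in $\Aut(X,\mu)$ of an ergodic probability-preserving action of a countable group. Such groups are of independent interest, because each is the outer automorphism group of a full II$_1$ factor \cite{dep,pv}. Theorem~\ref{th:char} reads as follows.

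\begin{Theorem*}
The graphing groups are precisely the centralizer groups. Each is realized by an ergodic graphing whose components are trees of maximal degree $3$.
\end{Theorem*}

Locally compact second-countable groups and closed subgroups of the infinite symmetric group $S_\infty$ are centralizer groups by \cite{vaes,pv}. For these we can replace the countable acting group by $\bZ$ (Theorem~\ref{th:hyp}).

\begin{Theorem*}
Let $\bG$ be locally compact second-countable or a closed subgroup of $S_\infty$.
\begin{itemize}
\item Some ergodic probability-preserving transformation $T$ has centralizer $\langle T\rangle\times\bG$.
\item $\bG$ is the automorphism group of an ergodic hyperfinite graphing, whose local-global equivalence class can be taken independent of $\bG$.
\end{itemize}
\end{Theorem*}

The first item makes $\bG$ the {\it essential centralizer} $C(T)/\langle T\rangle$ of $T$; for earlier realizations of finite groups in that role, see \cite{lm}.

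Passing from a graphing group to a closed subgroup would seem to be only a matter of adding enough structure to break the unwanted symmetries. The main result of the paper says that this can be impossible, no matter which space one starts from. It combines Theorem~\ref{th:main} and Corollary~\ref{cor:abs}.

\begin{Theorem*}
There is an abelian graphing group $\bB$ with a proper closed subgroup $\bK$ such that every continuous action of $\bK$ on a von Neumann algebra with separable predual extends uniquely to $\bB$. Consequently,
\begin{itemize}
\item $\bK$ is neither a graphing group nor an open subgroup of one;
\item some closed subgroup of $\Aut([0,1])$ is not even abstractly isomorphic to a graphing group.
\end{itemize}
\end{Theorem*}

In particular, closed subgroups of centralizer groups need not be centralizer groups. The same examples lie outside the classes of noncommutative centralizer groups recently introduced by Novac and Vaes \cite[Definition~3.1]{nv}.

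The groups are explicit. $\bB$ is the group of finite-measure subsets of a countable measure space whose points label rank-$\le1$ matrices over $\bF_2$, and $\bK$ is topologically generated by the linear relations among those matrices. A character of the relations extends to the generators in many ways, the ambiguity being a bilinear form. Continuity forces the characters occurring in a representation of $\bK$ to pass a test of Blum--Luby--Rubinfeld type \cite{blr}, and decoding then selects one extension. That extends representations. A second-order estimate shows that the new operators also respect multiplication, and so extends actions.

\section{Preliminaries}\label{se:prel}

Measure spaces are standard, Hilbert spaces are separable, and von Neumann algebras have separable predual. Maps and sets are identified mod 0. We write $\Aut(X,\mu)$ for the Polish group of measure-preserving automorphisms and $C(\cdot)$ for centralizers in it. A bijective Borel morphism of Polish groups is a topological isomorphism, and an injective Borel map of standard Borel spaces is a Borel isomorphism onto a Borel set \cite[9.10 and 15.2]{kech-dst}. We use these facts without comment.

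By uniqueness of disintegrations, $\varphi\in\Aut(V,\mu)$ belongs to $\Aut(\Gamma)$ exactly when $\varphi(N(x))=N(\varphi x)$ almost everywhere. The components meeting a null set form a null set, so such a $\varphi$ is a graph automorphism on a conull union of components. A graphing is {\it ergodic} if all measurable unions of components are null or conull. It is {\it hyperfinite} if one can leave only components of bounded size by deleting vertex sets of arbitrarily small measure.

For a $\sigma$-finite measure space $W$, let $\Pi(W)$ be the probability space of the Poisson point process on $W$. Each measure-preserving automorphism $\alpha$ of $W$ induces an automorphism $\widehat\alpha$ of $\Pi(W)$, and $\alpha\mapsto\widehat\alpha$ is a continuous injective morphism. We need two results of Vaes.

\begin{Theorem}[{\cite[Theorem~C and Lemma~3.1]{vaes}}]\label{th:vaes}\leavevmode
\begin{enumerate}[$(a)$]
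\item The centralizer of any subgroup of the Polish group of nonsingular automorphisms of a standard probability space is a centralizer group.
\item Let $\Lambda$ be a group of measure-preserving automorphisms of a $\sigma$-finite space $W$, containing a sequence that converges weakly to $\frac12\id$ on $L^2(W)$. Then $\widehat\Lambda$ is ergodic on $\Pi(W)$, and $C(\widehat\Lambda)=\{\widehat\alpha\mid\alpha\in C(\Lambda)\}$.
\end{enumerate}
\end{Theorem}

The automorphism group of a von Neumann algebra $M$ is Polish under pointwise norm convergence on the predual. A {\it continuous action} on $M$ is a continuous morphism into $\Aut(M)$.

\begin{Definition}\label{def:wstar}
A {\it $W^*$-centralizer group} is a Polish group isomorphic to the centralizer of a subset of $\Aut(M)$, taken either in $\Aut(M)$ or in the stabilizer of a normal state on $M$.
\end{Definition}

This covers centralizer groups (take $M=L^\infty(X,\mu)$), as well as the groups of \cite[Definition~3.1]{nv}.

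\section{Prescribed graphing symmetries}\label{se:prscr}

\subsection{Centralizers}

\begin{Theorem}\label{th:char}
For a Polish group $\bG$ the following conditions are equivalent:
\begin{enumerate}[$(a)$]
\item $\bG$ is a graphing group.
\item $\bG\cong\Aut(\Gamma)$ for an ergodic graphing whose components are trees of maximal degree $3$.
\item $\bG$ is a centralizer group.
\end{enumerate}
\end{Theorem}

We first convert transformations into graphings. The device is Frucht's replacement of colored arrows by asymmetric graphs; it is used for a single transformation in \cite{ch2}.

\begin{Lemma}\label{le:gadget}
Let $T_1,\dots,T_k$ be automorphisms of a probability space $Z$ and let $A\subseteq Z$ be measurable. There is a graphing $\Gamma$ of maximal degree $3$ with
\[
\Aut(\Gamma)\cong\{R\in C(T_1,\dots,T_k)\mid RA=A\}.
\]
It is ergodic if the $T_i$ are jointly ergodic, and its components are trees if the $T_i$ define a free action of the free group $F_k$. If $k=1$ and $T_1$ is aperiodic, then $\Gamma$ is hyperfinite and its local statistics depend only on the law of the process $(1_A(T_1^nz))_{n\in\bZ}$.
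\end{Lemma}

\begin{proof}
On $Z\times\{1,\dots,2k\}$ draw arrows
\begin{align*}
(z,j)&\to(z,j+1)&&\text{of color }2j-1_A(z),&&1\le j<2k,\\
(z,2i)&\to(T_iz,2i-1)&&\text{of color }4k+i,&&1\le i\le k.
\end{align*}
Every vertex meets two or three arrows. Replace each arrow $a\to b$ of color $c$ by a path $a,m,m',b$, and attach pendant paths of lengths $2c$ and $2c+1$ at $m$ and $m'$ respectively. The new vertex set is a finite union of copies of $A$ and $Z\setminus A$, and we normalize its natural measure. The edges come from finitely many measure-preserving partial bijections, so this is a graphing $\Gamma$.

The only leaves are the ends of the pendant paths. Walking from each leaf to the nearest vertex of degree $3$ identifies the vertices $m$ and $m'$ and their colors, and hence recovers the colored arrows. An automorphism of $\Gamma$ therefore preserves each layer $Z\times\{j\}$ and is determined by its restriction to the layers. By the first kind of arrow, it acts on all layers by the same $R$, and $RA=A$. By the second kind, $R$ commutes with the $T_i$. Conversely, every such $R$ induces an automorphism of $\Gamma$, continuously in $R$.

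Contracting finite subtrees turns $\Gamma$ into the Schreier graph of the $T_i$. This gives the claims on ergodicity and trees, and hyperfiniteness for $k=1$ follows from the Rokhlin lemma. In that last case the component over $z$ is built from the sequence $(1_A(T_1^nz))_n$ alone.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:char}]
The implication $(b)\Rightarrow(a)$ is trivial.

$(c)\Rightarrow(b)$. Let $\bG=C(\Lambda)$ for a countable ergodic $\Lambda\le\Aut(X,\mu)$. Let $S_1,S_2$ be the generators of the Bernoulli action of $F_2$ on $Y:=\{0,1\}^{F_2}$, and choose a measurable $\lambda\colon Y\to\Lambda$ taking every value with positive probability. On $Y\times X$ set
\[
T_1(y,x):=(S_1y,x),\qquad T_2(y,x):=(S_2y,\lambda(y)x),\qquad A:=\{(y,x)\mid y_e=1\}.
\]
This is a free $F_2$-action. Since $S_1$ is ergodic, an invariant function depends on $x$ only; it is then $\Lambda$-invariant and so constant.

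If $R$ commutes with the $T_i$ and preserves $A$, it preserves all translates of $A$. Hence $R(y,x)=(y,R_yx)$ for a measurable family $R_y\in\Aut(X,\mu)$. Commutation with $T_1$ makes $R_y$ constant, and commutation with $T_2$ places that constant in $C(\Lambda)$. All elements of $C(\Lambda)$ occur, so Lemma~\ref{le:gadget} applies.

$(a)\Rightarrow(c)$. Let $\Gamma=(V,E,\mu)$ have degrees at most $D\ge1$. Consider the Markov chain that moves to each neighbor with probability $1/D$ and otherwise stays put. Started from $\mu$, the joint law $\kappa$ of two consecutive positions is $\eta/D$ plus a measure on the diagonal. It is symmetric with marginals $\mu$, and its stabilizer in $\Aut(V,\mu)$ is $\Aut(\Gamma)$.

Let $F$ be the disjoint union of $\aleph_0$ copies of the $\aleph_0$-regular tree. Equip $X:=V^F$ with the law of independent tree-indexed Markov chains on the components. Since $\kappa$ is symmetric, this law does not depend on a choice of roots, so it is $\Aut(F)$-invariant. Much as in \cite[Lemma~5.2]{vaes}, we recover the coordinates from their stabilizers:
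\begin{equation}\label{eq:stab}
\text{for }o\in F,\text{ the $\Aut(F)_o$-invariant elements of $L^2(X)$ are the functions of }x_o.
\end{equation}
Indeed, let $f$ be invariant with $\Ex(f\mid x_o)=0$. Approximate it within $\varepsilon$ by a function $f'$ of finitely many coordinates with $\Ex(f'\mid x_o)=0$. Some $s\in\Aut(F)_o$ moves the finitely many components of $F\setminus\{o\}$ containing those coordinates to a disjoint set of components. Then $f'$ and $f'\circ s$ are conditionally independent given $x_o$, hence orthogonal. Both are within $\varepsilon$ of $f$, so $f=0$.

Applying \eqref{eq:stab} to vertices in two different components shows that $\Aut(F)$ is ergodic. If $R$ commutes with $\Aut(F)$, then \eqref{eq:stab} gives $(Rx)_o=\varphi(x_o)$ for some $\varphi\in\Aut(V,\mu)$, and $\varphi$ is independent of $o$ by vertex-transitivity. Looking at an edge of $F$, we see that $\varphi$ preserves $\kappa$. Conversely, every $\varphi\in\Aut(\Gamma)$ acts coordinatewise on $X$, preserving the measure and commuting with $\Aut(F)$. To finish, replace the image of $\Aut(F)$ by a countable dense subgroup; this changes neither the centralizer nor the invariant functions.
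\end{proof}

\subsection{Single transformations and hyperfinite graphings}

\begin{Theorem}\label{th:hyp}
Let $\bG$ be locally compact second-countable or a closed subgroup of $S_\infty$.
\begin{enumerate}[$(a)$]
\item There are an ergodic probability-preserving transformation $T$ and an isomorphism $C(T)\cong\bZ\times\bG$ sending $T$ to $(1,e)$.
\item $\bG\cong\Aut(\Gamma_\bG)$ for an ergodic hyperfinite graphing whose components are trees of maximal degree $3$. The $\Gamma_\bG$ can all be chosen locally-globally equivalent.
\end{enumerate}
\end{Theorem}

We pass first to an amenable acting group and then to $\bZ$. The first step combines the Poisson suspensions of \cite{vaes} with transformations in which one coordinate controls another; compare the proof of \cite[Theorem~5.1]{vaes}.

\begin{Proposition}\label{pr:amen}
Every $\bG$ as in Theorem~{\rm\ref{th:hyp}} is the centralizer of an ergodic probability-preserving action of a countable amenable group.
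\end{Proposition}

\begin{proof}
Part 1: a bipartite description. There are $\sigma$-finite spaces $Y_1,Y_2$ and countably many Borel sets $E_j\subseteq Y_1\times Y_2$, with sections $E_j^y\subseteq Y_1$ of finite measure for $y\in Y_2$, such that
\begin{equation}\label{eq:bip}
\bG\cong\{(\alpha_1,\alpha_2)\in\Aut(Y_1)\times\Aut(Y_2)\mid(\alpha_1\times\alpha_2)E_j=E_j\text{ for all }j\}.
\end{equation}
\begin{itemize}
\item For locally compact $\bG$ take $Y_1=Y_2=\bG$ with left Haar measure, and let $E_j:=\{(y_1,y_2)\mid y_2^{-1}y_1\in U_j\}$ for a basis $(U_j)$ of relatively compact open sets. The condition in \eqref{eq:bip} says that $\alpha_1(y_1)y_1^{-1}=\alpha_2(y_2)y_2^{-1}$ almost everywhere, so that both $\alpha_i$ are the same left translation.
\item For closed $\bG\le S_\infty$ take $Y_1=\bN$ and $Y_2=\bigsqcup_{k\ge1}\bN^k$ with counting measures. Use the sets $\{(n_i,\mathbf n)\mid\mathbf n\in O\}$, for $\bG$-orbits $O\subseteq\bN^k$ and $i\le k$. The condition says that $\alpha_2$ is $\alpha_1$ acting coordinatewise and that it preserves every orbit. As $\bG$ is closed, the latter means $\alpha_1\in\bG$.
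\end{itemize}

Part 2: suspension. Let $\Sigma\le\Aut(\bR)$ be the countable locally finite group of maps that permute finitely many dyadic intervals of equal length by translations and fix everything else. It is ergodic. It also contains a sequence converging weakly to $\frac12\id$: exchange every second dyadic interval of length $2^{-n}$ in $[-n,n)$ with its translate by $2n$.

The centralizer of $\id\times\Sigma$ on $Y_i\times\bR$ is $\Aut(Y_i)\times\id$. Indeed, a centralizing map preserves the supports of the elements of $\id\times\Sigma$, and hence the second coordinate. Its first coordinate is $\Sigma$-invariant, so depends on the first variable alone.

Put $\Pi_i:=\Pi(Y_i\times\bR)$ and let $\Sigma\times\Sigma$ act on $\Pi_1\times\Pi_2$. By Theorem~\ref{th:vaes}$(b)$ the action is ergodic, and the invariant $\sigma$-algebra of either copy of $\Sigma$ is that of the other coordinate. The centralizer of $\Sigma\times\Sigma$ therefore consists of product maps, and by the same theorem it is
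\[
\{\widehat\alpha_1\times\widehat\alpha_2\mid\alpha_i\in\Aut(Y_i)\},
\]
where we abbreviate $\alpha_i\times\id$ to $\alpha_i$.

Part 3: control. Let $s\in\Sigma$ exchange $[0,1)$ and $[1,2)$. For a Borel set $E\subseteq Y_1\times Y_2$ with sections of finite measure, define an automorphism $\Theta_E$ of $\Pi_1\times\Pi_2$ as follows. It leaves the first configuration $\omega$ unchanged. It moves a point $(y,t)$ of the second configuration to $(y,st)$ if
\begin{equation}\label{eq:ctrl}
\omega\bigl(E^y\times[0,1)\bigr)>0,
\end{equation}
and leaves it in place otherwise. For fixed $\omega$ this is a Poisson suspension, so $\Theta_E$ preserves the measure.

By injectivity of suspension and Fubini's theorem, $\Theta_E$ determines the event \eqref{eq:ctrl} for almost every $y$. That event in turn determines the finite-measure set $E^y$. Thus $\Theta_E$ determines $E$ mod 0. Conjugation by $\widehat\alpha_1\times\widehat\alpha_2$ sends $\Theta_E$ to $\Theta_{(\alpha_1\times\alpha_2)E}$. By \eqref{eq:bip}, the countable ergodic group
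\[
\Lambda:=\langle\Sigma\times\Sigma,\ \Theta_{E_1},\Theta_{E_2},\dots\rangle
\]
has centralizer $\bG$.

Part 4: amenability. Let $\Lambda_0$ be generated by the second copy of $\Sigma$ and the conjugates of the $\Theta_{E_j}$ under the first copy. It is normal in $\Lambda$, and $\Lambda/\Lambda_0$ is a quotient of $\Sigma$. Each element of $\Lambda_0$ fixes $\omega$ and moves the points of the second configuration by $(y,t)\mapsto(y,c(\omega,y)t)$, for some $c\colon\Pi_1\times Y_2\to\Sigma$ with finite range. Finitely many such functions are constant on the cells of one finite partition and take values in one finite subgroup, so they generate a finite group. Thus $\Lambda_0$ is locally finite and $\Lambda$ is amenable.
\end{proof}

Fix a mixing transformation $S$ of a non-atomic probability space $(Y,\nu)$ with {\it minimal self-joinings} \cite{rud}: its only ergodic twofold self-joinings are $\nu\times\nu$ and those carried by the graphs of the $S^k$. Such an $S$ has zero entropy, so it has a generating partition $\{A,Y\setminus A\}$ \cite{krg}. The next argument uses the technique of lifting disjointness through Rokhlin cocycles \cite{lp}.

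\begin{Proposition}\label{pr:rokh}
Let $\Lambda\le\Aut(X,\mu)$ be countable, amenable and ergodic. There is a measurable $\phi\colon Y\to\Lambda$ such that $T(y,x):=(Sy,\phi(y)x)$ is ergodic and
\[
C(T)=\{T^k\circ(\id\times R)\mid k\in\bZ,\ R\in C(\Lambda)\}\cong\bZ\times C(\Lambda).
\]
\end{Proposition}

\begin{proof}
All free ergodic probability-preserving actions of countably infinite amenable groups are orbit equivalent \cite{ow}. We can thus place a copy of the Bernoulli action of $\Lambda\times\bZ$ on $Y$ with the same orbits as $S$. Define $\phi$ by $Sy=(\phi(y),n(y))\cdot y$. The transformation $S_\phi(y,\lambda):=(Sy,\phi(y)\lambda)$ of $Y\times\Lambda$ has the same orbits as the action
\[
(\gamma,n)\cdot(y,\lambda):=((\gamma,n)\cdot y,\gamma\lambda),
\]
which is ergodic because $\bZ$ acts ergodically on $Y$. Being invertible and ergodic on a non-atomic space, $S_\phi$ is conservative.

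The product of a mixing transformation with a conservative ergodic transformation preserving a $\sigma$-finite measure is ergodic \cite{fw}. Hence $S_\phi\times S$ is ergodic, which has the following consequence.
\begin{itemize}
\item[$(*)$] If $f$ is a measurable map from $(Y^2,\nu\times\nu)$ to a standard Borel $\Lambda$-space and $f(Sy,Sy')=\phi(y)f(y,y')$, then $f$ is almost everywhere equal to one $\Lambda$-fixed point.
\end{itemize}
Indeed, $\lambda^{-1}f(y,y')$ is $(S_\phi\times S)$-invariant. Applying $(*)$ to $y\mapsto u(y,\cdot)\in L^2(X)$ for a $T$-invariant $u\in L^2(Y\times X)$ shows that $T$ is ergodic.

Let $R\in C(T)$ and let $y'$ be the first coordinate of $R(y,x)$. The law of $(y,y')$ is an ergodic self-joining of $S$. Suppose it is $\nu\times\nu$. The conditional law of $x$ given $(y,y')$ is then constant by $(*)$, so $y'$ is independent of $(y,x)$. This is absurd, since $y'$ is a non-constant function of $(y,x)$.

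Thus $y'=S^ky$ for some $k$, and $T^{-k}R(y,x)=(y,R_yx)$ with $R_{Sy}=\phi(y)R_y\phi(y)^{-1}$. By $(*)$ for the conjugation action on $\Aut(X,\mu)$, the family $R_y$ is a constant element of $C(\Lambda)$. The opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hyp}]
Part $(a)$ follows from Propositions~\ref{pr:amen} and~\ref{pr:rokh}. For $(b)$, apply Lemma~\ref{le:gadget} to $T$ and $A\times X$. As $A$ generates, $T^k\circ(\id\times R)$ preserves $A\times X$ exactly when $k=0$, so the automorphism group is $\bG$. The local statistics depend only on $(S,A)$. Finally, atom-free hyperfinite graphings with the same local statistics are locally-globally equivalent (\cite{hls}, \cite[Theorem~21.16]{lvs-bk}).
\end{proof}

\section{Unbreakable symmetries}\label{se:rig}

\subsection{The groups}

For $n\ge0$ let $V_n:=\bF_2^{2^n}$, so that $V_{n+1}=V_n\oplus V_n$, and let $L_n$ be the space of $2^n\times2^n$ matrices over $\bF_2$. Embed $L_n$ in $L_{n+1}$ by $a\mapsto\operatorname{diag}(a,a)$. The union $L$ carries the normalized rank, given by $\rk a:=2^{-n}\operatorname{rank}a$ on $L_n$.

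\begin{Definition}\label{def:bk}
Let $I:=\bigsqcup_{n\ge0}I_n$ with $I_n:=V_n\times V_n$, and give every point of $I_n$ mass $2^{-n}$.
\begin{itemize}
\item $\bB$ is the group of subsets $g\subseteq I$ of finite mass $\|g\|$, with symmetric difference as addition. It is Polish under the metric $\|g+h\|$.
\item $\bB_f\le\bB$ is the countable dense subgroup of finite sets. It is an $\bF_2$-vector space with the singletons $[v,w]$, $(v,w)\in I$, as a basis.
\item $\partial\colon\bB_f\to L$ is the linear surjection with $\partial[v,w]=vw^{\mathsf T}$.
\item $\bK_f:=\ker\partial$, and $\bK$ is the closure of $\bK_f$ in $\bB$.
\end{itemize}
\end{Definition}

By subadditivity of rank,
\begin{equation}\label{eq:rk}
\rk\partial g\le\|g\|,\qquad g\in\bB_f.
\end{equation}

\begin{Theorem}\label{th:main}\leavevmode
\begin{enumerate}[$(a)$]
\item $\bB$ is a graphing group, and $\bK\ne\bB$.
\item Every continuous unitary representation of $\bK$ extends uniquely to one of $\bB$ on the same space.
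\item Every continuous action of $\bK$ on a von Neumann algebra $M$ extends uniquely to one of $\bB$. The extension commutes with every automorphism, and preserves every normal state, that the original action does.
\item $\bK$ is not isomorphic to an open subgroup of a $W^*$-centralizer group. In particular, it is not a graphing group.
\end{enumerate}
\end{Theorem}

The proof treats characters, representations and actions in turn.

\subsection{Decoding characters}

Identify the dual $\bB_f^*$ with $\bF_2^I$. For $\chi\in\bB_f^*$ let $d_n(\chi)$ be the proportion of points of $I_n$ at which $\chi$ equals $1$. Call $\chi$ {\it sparse} if $d_n(\chi)\to0$, and write $\Omega$ for the Borel set of sparse functionals.

For $v,w,p,q\in V_n$ set
\[
s(v,w;p,q):=[v+p,w+q]+[p,w+q]+[v+p,q]+[p,q],
\]
and let $s(v,w)$ be the random element of $\bB_f$ obtained by taking $p,q$ uniform and independent. Each of its four summands is uniform on $I_n$, so
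\begin{equation}\label{eq:self}
\partial s(v,w)=vw^{\mathsf T},\qquad\|s(v,w)\|\le4\cdot2^{-n},\qquad\Pr\bigl(\chi(s(v,w))=1\bigr)\le4d_n(\chi).
\end{equation}
The {\it tests of level $n$} are the random elements
\begin{align*}
t_1(x,x';y)&:=[x,y]+[x',y]+[x+x',y],\\
t_2(x;y,y')&:=[x,y]+[x,y']+[x,y+y'],\\
t_3(x,y)&:=[x,y]+s\bigl((x,0),(y,0)\bigr)+s\bigl((0,x),(0,y)\bigr),
\end{align*}
with $x,x',y,y'$ uniform in $V_n$ and all choices independent. They lie in $\bK_f$, and their norms are at most $3\cdot2^{-n}$, $3\cdot2^{-n}$ and $5\cdot2^{-n}$. For $\chi\in\bK_f^*$ put
\[
\psi_n(\chi):=\sum_{i=1}^3\Pr(\chi(t_i)=1).
\]
The following is a bilinear version of the majority argument of \cite{blr}, with a consistency check between levels added.

\begin{Lemma}\label{le:dec}
Every $\chi\in\bK_f^*$ has at most one sparse extension. If $\psi_n(\chi)\to0$, then it has one, and that extension satisfies $d_n\le6\psi_n(\chi)$ for all large $n$.
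\end{Lemma}

\begin{proof}
A non-zero bilinear form over $\bF_2$ is non-zero on at least a quarter of all pairs. Two distinct extensions differ by $b\circ\partial$ with $0\ne b\in L^*$, so they differ on at least a quarter of $I_n$ for all large $n$. They cannot both be sparse.

Assume $\psi_n:=\psi_n(\chi)\to0$. Extend $\chi$ linearly to $\bB_f$ in any way, and take $n$ so large that $\psi_n<1/12$. For fixed $v,w\in V_n$ we have
\[
s(v,w;p,q)+s(v,w;p',q)=\sum_{y=q,\,w+q}\bigl(t_1(v+p,v+p';y)+t_1(p,p';y)\bigr).
\]
For uniform independent $p,p',q$, each of the four terms on the right is distributed as $t_1$. Resampling $q$ similarly contributes four terms distributed as $t_2$. Two independent samples of $\chi(s(v,w))$ therefore disagree with probability at most $4\psi_n$. If the less likely value has probability $\varepsilon\le\frac12$, that probability of disagreement is $2\varepsilon(1-\varepsilon)\ge\varepsilon$. So the more likely value $b_n(v,w)$ satisfies
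\begin{equation}\label{eq:maj}
\Pr\bigl(\chi(s(v,w))\ne b_n(v,w)\bigr)\le4\psi_n\qquad\text{for all }v,w\in V_n.
\end{equation}

Next, consider the identity
\[
s(v,w;p,q)+s(v',w;p+v,q)=s(v+v',w;p,q).
\]
Since $12\psi_n<1$, some $(p,q)$ gives the majority value in all three terms. Hence $b_n$ is additive in its first variable, and by symmetry in the second. We regard it as a linear functional on $L_n$.

We also have
\[
[v,w]+s(v,w;p,q)=t_1(v,p;w+q)+t_1(v,p;q)+t_2(v;w,q).
\]
Together with \eqref{eq:maj}, this gives, for uniform $v,w$,
\begin{equation}\label{eq:close}
\Pr\bigl(\chi[v,w]\ne b_n(vw^{\mathsf T})\bigr)\le6\psi_n.
\end{equation}

Finally, the test $t_3$, \eqref{eq:close} at level $n$ and \eqref{eq:maj} at level $n+1$ show that for uniform $x,y\in V_n$
\[
\Pr\bigl(b_n(xy^{\mathsf T})\ne b_{n+1}(xy^{\mathsf T})\bigr)\le7\psi_n+8\psi_{n+1}.
\]
For large $n$ this is less than $1/4$, which forces $b_{n+1}|_{L_n}=b_n$. The $b_n$ with $n$ large thus glue to some $b\in L^*$, and $\chi+b\circ\partial$ is the required extension by \eqref{eq:close}.
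\end{proof}

\subsection{Extending representations}

Let $\bH$ be $\bK$ or $\bB$. A unitary representation $\pi$ of the countable group $\bH_f$ has a projection-valued measure $\cE$ on $\bH_f^*$, with
\[
\pi(g)=\int(-1)^{\chi(g)}\dd\cE(\chi).
\]
For a unit vector $\xi$ put $\sigma:=\langle\cE(\cdot)\xi,\xi\rangle$ and
\[
m(\delta):=\sup_{g\in\bH_f,\ \|g\|\le\delta}\sigma\{\chi\mid\chi(g)=1\}=\frac14\sup_{g\in\bH_f,\ \|g\|\le\delta}\|\pi(g)\xi-\xi\|^2.
\]
Then $\pi$ extends to a continuous representation of $\bH$ if and only if $m(\delta)\to0$ as $\delta\to0$, for every $\xi$.

\begin{Lemma}\label{le:sum}
Let $\pi$ be a continuous representation of $\bH$, with $\xi,\sigma,m$ as above. Let $(h_i)$ be a finite or infinite sequence of random elements of $\bH_f$, with $\|h_i\|\le\delta_i$ for constants satisfying $\sum\delta_i\le\delta<\infty$. Put $p_i(\chi):=\Pr(\chi(h_i)=1)$. Then
\[
\sigma\Bigl\{\sum_ip_i\ge1\Bigr\}\le4m(\delta),\qquad\text{and}\qquad\sum_ip_i<\infty\quad\sigma\text{-a.e.}
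\]
\end{Lemma}

\begin{proof}
For a finite sequence, sample the $h_i$ independently, retain each with probability $\frac12$, and let $h$ be the sum of those retained. Then $\|h\|\le\delta$ and
\[
2\Pr(\chi(h)=1)=1-\prod_i(1-p_i(\chi))\ge1-e^{-\sum_ip_i(\chi)}.
\]
Integrating gives $\int(1-e^{-\sum p_i})\dd\sigma\le2m(\delta)$. This persists for infinite sequences by monotone convergence, and it implies the first claim. The second follows by applying the first to the tails of the sequence.
\end{proof}

We will twice use the following approximation of a fixed $g\in\bB_f$. For all large $n$ we have $\partial g\in L_n$, and by \eqref{eq:rk} we can write
\[
\partial g=\sum_{j=1}^Nv_jw_j^{\mathsf T},\qquad v_j,w_j\in V_n,\qquad N\le2^n\|g\|.
\]
Take independent random elements $s_j:=s(v_j,w_j)$, and set
\begin{equation}\label{eq:hn}
h_n:=s_1+\dots+s_N,\qquad\varepsilon_j(\chi):=\Pr(\chi(s_j)=1)\quad\text{for }\chi\in\bB_f^*.
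\end{equation}
The dependence of $N$, $s_j$ and $\varepsilon_j$ on $n$ is suppressed. By \eqref{eq:self},
\begin{equation}\label{eq:hnprop}
g+h_n\in\bK_f,\qquad\|h_n\|\le4\|g\|,\qquad\varepsilon_j\le4d_n.
\end{equation}

\begin{Proposition}\label{pr:rep}
A continuous unitary representation $\pi$ of $\bK$ has a unique continuous extension $\tpi$ to $\bB$. The extension takes values in $\pi(\bK)''$ and fixes all $\pi$-fixed vectors. Its spectral projections $e_{n,r}:=\cE\{2^nd_n\le r\}$ satisfy
\begin{equation}\label{eq:tight}
\lim_{r\to\infty}\limsup_{n\to\infty}\|(1-e_{n,r})\xi\|=0\qquad\text{for every }\xi.
\end{equation}
\end{Proposition}

\begin{proof}
{\it Uniqueness.} Given a continuous representation of $\bB$, apply Lemma~\ref{le:sum} to one uniform singleton from each $I_n$. We get $\sum d_n<\infty$ almost everywhere, so the spectral measure is carried by $\Omega$. Restriction $\Omega\to\bK_f^*$ is Borel and injective by Lemma~\ref{le:dec}. The spectral measure is therefore determined by its push-forward, which is the spectral measure of the restriction to $\bK_f$.

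{\it Existence.} Apply Lemma~\ref{le:sum} to $\pi$ and the tests of all levels. It shows that the spectral measure of $\pi|_{\bK_f}$ is carried by $\{\sum\psi_n<\infty\}$. By Lemma~\ref{le:dec} it lifts to a projection-valued measure $\cE$ on $\Omega$, which defines an extension $\tpi$ of $\pi|_{\bK_f}$ to $\bB_f$. The values of $\cE$ lie in $\pi(\bK)''$. Fixed vectors remain fixed, since the sparse extension of $0$ is $0$.

Fix a unit vector $\xi$, with spectral measure $\sigma$ on $\Omega$, and let $m$ be its modulus for the group $\bK$. Given $\delta>0$, apply Lemma~\ref{le:sum} to $\lfloor\delta2^n\rfloor$ copies of each test of level $n$. For large $n$ we obtain
\[
\sigma\{2^n\psi_n\ge2/\delta\}\le4m(11\delta).
\]
Almost every $\chi$ satisfies $d_n\le6\psi_n$ eventually, so
\[
\limsup_n\sigma\{2^nd_n>12/\delta\}\le4m(11\delta).
\]
This proves \eqref{eq:tight}.

It remains to check continuity. Let $g\in\bB_f$ with $\|g\|\le\delta$, and take $h_n$ as in \eqref{eq:hn}. If $\chi(g)=1$, then $\chi(g+h_n)=1$ or $\chi(h_n)=1$. The latter event has probability at most $4\delta\,2^nd_n(\chi)$. Averaging over $h_n$ and using \eqref{eq:hnprop}, we find for every $r$ and all large $n$ that
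\[
\sigma\{\chi(g)=1\}\le m(5\delta)+4\delta r+\sigma\{2^nd_n>r\}.
\]
Let $n\to\infty$ and take the supremum over $g$. Then let $\delta\to0$, and finally $r\to\infty$. By \eqref{eq:tight} the bound tends to $0$. So $\tpi$ extends continuously to $\bB$, and it agrees with $\pi$ on the closure $\bK$ of $\bK_f$.
\end{proof}

\subsection{Extending actions}

When $\pi$ comes from a measure-preserving action, the operators $\tpi(g)$ have so far been defined only spectrally, and it is not apparent that they come from transformations. The proof that they do rests on the uniformity in \eqref{eq:hnprop}. There are about $2^n$ errors $\varepsilon_j$, and {\it each} has size about $2^{-n}$. Their sum need not be small, but the sum of their squares is.

\begin{Proposition}\label{pr:act}
Let $\alpha$ be a continuous action of $\bK$ on a von Neumann algebra $M$, preserving a faithful normal semifinite trace $\tau$. Let $\pi$ be the associated representation on $H:=L^2(M,\tau)$. Then $\tpi(\bB)$ normalizes $M\subseteq B(H)$.
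\end{Proposition}

\begin{proof}
Write $\mathfrak n:=\{x\in M\mid\tau(x^*x)<\infty\}$ and let $x\mapsto\widehat x$ be its embedding in $H$. Thus $\pi(k)\widehat x=\widehat{\alpha_k(x)}$ and $\Ad\pi(k)|_M=\alpha_k$.

By continuity it suffices to consider $u:=\tpi(g)$ for $g\in\bB_f$. Since $u=u^*=u^{-1}$, it is enough to show that the von Neumann algebra
\[
M_1:=M\cap uMu
\]
equals $M$. Put $c:=\|g\|$ and use the notation of \eqref{eq:hn}, so that $N\le c2^n$.

Part 1: two averaging operators. Define commuting unital completely positive maps on $B(H)$ by
\[
\Phi_j:=\Ex\Ad\tpi(s_j),\qquad\Psi_j:=\tfrac12\bigl(\id+\Phi_j^2\bigr),\qquad Q_n:=\Phi_1\cdots\Phi_N,\qquad P_n:=\Psi_1\cdots\Psi_N.
\]
If $s_j'$ is an independent copy of $s_j$, then $s_j+s_j'\in\bK_f$ and $\Phi_j^2=\Ex\Ad\pi(s_j+s_j')$. Likewise $\Ad u\circ Q_n=\Ex\Ad\pi(g+h_n)$. Hence
\begin{equation}\label{eq:inM}
P_n(M)\subseteq M,\qquad uQ_n(M)u\subseteq M.
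\end{equation}

Part 2: $P_n(x)-Q_n(x)\to0$ weakly, for every $x\in B(H)$. The projection $e:=e_{n,r}$ commutes with $\tpi$, so all of the above maps commute with $x\mapsto exe$. Write $\tpi(s_j)=1-2p$, where $p$ is the random projection $\cE\{\chi\mid\chi(s_j)=1\}$. Then
\[
x-\Phi_j(x)=2(\Ex p)x+2x(\Ex p)-4\,\Ex(pxp).
\]
We have $\Ex p=\int\varepsilon_j\dd\cE$, so $\|e\,\Ex p\|\le4r2^{-n}$ by \eqref{eq:hnprop}. On $eB(H)e$ the completely positive map $x\mapsto\Ex(pxp)$ attains its norm at the unit $e$, so that norm is also at most $4r2^{-n}$. Consequently,
\[
\|\id-\Phi_j\|\le32r2^{-n}\qquad\text{on }eB(H)e.
\]
Now $\Psi_j-\Phi_j=\frac12(\id-\Phi_j)^2$. As all $\Phi_j$ and $\Psi_j$ are contractions, telescoping gives
\[
\|e(P_n(x)-Q_n(x))e\|\le\tfrac N2\bigl(32r2^{-n}\bigr)^2\|x\|\le512\,c\,r^2\,2^{-n}\|x\|.
\]
This tends to $0$ for fixed $r$. Since $\|P_n(x)-Q_n(x)\|\le2\|x\|$, the claim follows from \eqref{eq:tight}.

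Fix a free ultrafilter on $\bN$, and for $x\in M$ let $P(x)$ be the weak operator limit of $P_n(x)$ along it. This is also the limit of $Q_n(x)$, so \eqref{eq:inM} yields
\begin{equation}\label{eq:pm}
P(M)\subseteq M_1.
\end{equation}

Part 3: $P(\mathfrak n)$ is dense in $H$. For $x\in\mathfrak n$ we have $\widehat{P_n(x)}=A_n\widehat x$, where
\[
A_n=\prod_{j=1}^N\frac{1+\Ex\pi(s_j+s_j')}2=\int\prod_{j=1}^N\bigl(1-2\varepsilon_j(1-\varepsilon_j)\bigr)\dd\cE.
\]
The inequality $1-t\ge e^{-2t}$ on $[0,\frac12]$ bounds the $j$th factor below by $\exp(-4\varepsilon_j)$. Since $\sum_j\varepsilon_j\le4c\,2^nd_n$, we get
\[
\exp(-16cr)\,e_{n,r}\le A_n\le1.
\]
Let $A$ be the weak limit of $A_n$ along the same ultrafilter. By \eqref{eq:tight}, $\langle A\xi,\xi\rangle>0$ for every $\xi\ne0$. So $A$ is self-adjoint and injective, and hence has dense range.

For $x\in\mathfrak n$, lower semicontinuity of the $L^2$-norm gives $P(x)\in\mathfrak n$. Passing to the limit in
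\[
\langle P_n(x)\widehat y,\widehat z\rangle=\langle A_n\widehat x,\widehat{zy^*}\rangle,\qquad y,z\in\mathfrak n,
\]
shows that $\widehat{P(x)}=A\widehat x$. These vectors are dense in $H$, as claimed.

Part 4: conclusion. By \eqref{eq:pm} and Part 3, the ideal $M_1\cap\mathfrak n$ of $M_1$ is dense in $H$. Its support projection therefore acts as the identity on $H$, so $\tau|_{M_1}$ is semifinite. The $\tau$-preserving conditional expectation $M\to M_1$ induces on $H$ the orthogonal projection onto the closure of $M_1\cap\mathfrak n$, which is the identity. Hence $\mathfrak n\subseteq M_1$ and $M_1=M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
$(a)$ The element $g:=[1,1]$ of level $0$ has $\rk\partial g=1$. By \eqref{eq:rk} its distance to $\bK_f$ is at least $1$, so $g\notin\bK$.

Equip $\bF_2^I$ with the product measure under which a coordinate in $I_n$ vanishes with probability $\frac12(1+2^{-1-n/2})$. The Hellinger affinity between the law of that coordinate and its flip is $(1-2^{-n-2})^{1/2}$. By Kakutani's theorem \cite{kak}, translation by a set $g\subseteq I$ is nonsingular exactly when the product of these affinities over $g$ is positive, that is, when $g\in\bB$.

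The translations by $\bB_f$ are ergodic by the zero-one law. If a nonsingular automorphism $R$ commutes with them, then $R(x)+x$ is invariant and so constant. Their centralizer is thus in bijection with $\bB$. The bijection is Borel, since the coordinates of the constant depend continuously on $R$ and the coordinates generate the Borel structure of $\bB$. Theorems~\ref{th:vaes}$(a)$ and~\ref{th:char} now show that $\bB$ is a graphing group.

$(b)$ This is part of Proposition~\ref{pr:rep}.

$(c)$ For probability-preserving actions, the only ones needed for graphings, Proposition~\ref{pr:act} gives existence directly. In general we use the {\it core} of $M$ \cite[Section~XII.6]{tak}. This is a von Neumann algebra $\widetilde M\supseteq M$ with a faithful normal semifinite trace $\tau$ and a flow $\theta$ such that $\tau\circ\theta_t=e^{-t}\tau$ and $\widetilde M^\theta=M$. There is a continuous morphism $\Aut(M)\to\Aut(\widetilde M)$ extending each automorphism to one that preserves $\tau$ and commutes with $\theta$.

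Extend the $\bK$-action to $\widetilde M$ in this way, and let $\pi$ be the representation on $L^2(\widetilde M,\tau)$. By Proposition~\ref{pr:act}, $\Ad\tpi$ is a continuous action of $\bB$ on $\widetilde M$. The unitaries $\widehat x\mapsto e^{t/2}\widehat{\theta_t(x)}$ implement $\theta_t$ and commute with $\pi(\bK)$, hence with $\tpi(\bB)\subseteq\pi(\bK)''$. So $\Ad\tpi$ commutes with $\theta$, and it restricts to the desired action on $M$.

For the remaining claims, use the standard implementation $\Aut(M)\to\bU(L^2(M))$ \cite[Section~IX.1]{tak}. It is a continuous injective morphism, so uniqueness follows from $(b)$. If an automorphism commutes with the $\bK$-action, then conjugating the extension by it gives another extension, which must be the same one. Finally, an automorphism preserves a normal state exactly when its implementation fixes the canonical vector of that state, and $\bK$-fixed vectors are $\bB$-fixed by Proposition~\ref{pr:rep}.

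$(d)$ Suppose $\bK$ is open in a $W^*$-centralizer group $\bH\le\Aut(M)$. By $(c)$, the inclusion extends to a continuous morphism $f\colon\bB\to\bH$. The subgroup $f^{-1}(\bK)$ is open and contains $\bK$. If it were proper, some non-trivial continuous character of $\bB$ would be trivial on $\bK$, contrary to $(b)$. So $f$ is a retraction of $\bB$ onto $\bK$.

For every coordinate character $\gamma$ of $\bB$, the characters $\gamma\circ f$ and $\gamma$ agree on $\bK$, and hence everywhere by $(b)$. Thus $f=\id_\bB$ and $\bK=\bB$, contradicting $(a)$. The last assertion follows from Theorem~\ref{th:char}.
\end{proof}

As an abstract group $\bK$ is just a vector space of continuum dimension over $\bF_2$. A small enlargement removes all dependence on how automorphism groups are topologized.

\begin{Corollary}\label{cor:abs}
There is a closed subgroup of $\Aut([0,1])$ that is not abstractly isomorphic to any $W^*$-centralizer group, and in particular not to the automorphism group of any graphing.
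\end{Corollary}

\begin{proof}
For $i\in I$ choose a non-zero $k_i\in\bK_f$ with $i\notin k_i$; for instance, take $[0,0]$ at a level other than that of $i$. The map $\beta_i(g):=g+1_g(i)k_i$ is a continuous involutive automorphism of $\bK$ whose fixed subgroup is $\{g\in\bK\mid i\notin g\}$. Let $\Delta\le\Aut(\bK)$ be the countable group generated by the $\beta_i$, and put $\bG:=\bK\rtimes\Delta$ with $\Delta$ discrete.

By Theorem~\ref{th:main}$(a)$, $\bK$ embeds topologically in $\bU(\ell^2)$. Inducing that representation from the open subgroup $\bK$ embeds $\bG$ in $\bU(\ell^2)$, and hence in $\Aut([0,1])$. The image is closed because $\bG$ is Polish.

Now give $\bG$ any Polish group topology. The subgroup $\bK$ is its own centralizer, so it is closed. It has countable index, so it is open by Baire's theorem. The centralizer of $\beta_i$ in $\bK$ is closed as well, so every coordinate function on $\bK$ is Borel. The identity of $\bK$ is therefore Borel from the new topology to the original one, and the two topologies agree. Theorem~\ref{th:main}$(d)$ applies.
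\end{proof}

\begin{remarks}\leavevmode
\begin{enumerate}[(1)]
\item By Theorem~\ref{th:main}$(d)$, $\bZ\times\bK$ is not the centralizer of any probability-preserving transformation. So Theorem~\ref{th:hyp}$(a)$, too, fails for general closed subgroups of $\bU(\ell^2)$.

\item The distance from $g\in\bB_f$ to $\bK_f$ is exactly $\rk\partial g$. Hence $\bB/\bK$ is the rank completion of $L$, the additive group of von Neumann's continuous ring over $\bF_2$. The uniqueness in Theorem~\ref{th:main}$(b)$ implies that this quotient has no non-trivial unitary representations. Results of that kind for unit groups of continuous rings are due to Carderi--Thom \cite{ct} and Schneider--Thom \cite{st}. It is the {\it existence} of extensions that excludes every realization of $\bK$, rather than only those obtained by restriction from $\bB$.

\item Theorem~\ref{th:char} identifies two classes of groups without describing either intrinsically, and Theorem~\ref{th:main} rules out the natural candidate for such a description. We do not know a replacement. Nor do we know whether every graphing group is realized by a hyperfinite graphing, or whether $\bK$ is the outer automorphism group of a full II$_1$ factor.
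\end{enumerate}
\end{remarks}

\end{document}
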